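\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\Dbar}{\overline{D}_{\mathrm{sg}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Flops preserve simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

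\begin{abstract}
The Bondal--Orlov--Kawamata conjecture, in its relative form, predicts that a flop of the total space of a family does not change the singularity categories of the fibers. We prove this, up to idempotent completion, for fibers with ADE singularities. The result holds in every dimension and for every K-equivalence of smooth complex varieties: if one fiber has only ADE points, then the corresponding fiber has only ADE points, with the same number of each type. Flips, and more generally K-inequalities, also preserve the class of ADE fibers, although K-inequalities need not give embeddings of derived categories. Under a Morsification hypothesis, we show that arbitrary isolated singularities are preserved as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flop changes a variety without changing its canonical class. Bondal and Orlov \cite{BO} and Kawamata \cite{Kaw} conjectured that, for smooth varieties, it does not change the derived category either. This is known for threefolds \cite{Bri}, for many GIT wall-crossings \cite{BFK,HL}, for hyperk\"ahler varieties of $K3^{[n]}$-type \cite{MSYZ}, and for simple K-equivalences of dimension at most fifteen \cite{RZ}. Each of these results uses special information about the varieties or the birational map.

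Singular varieties enter as soon as one works in families. Following the program of Ballard, Diemer and Favero \cite{BDF}, Chidambaram and Favero \cite{CF} obtained equivalences for singular flops cut out of a smooth $\mathbb G_m$-wall-crossing by a resolution with generators of weight zero. The basic case is a fiber of an invariant function. In this paper we keep the function, but allow the ambient flop to be arbitrary.

Suppose, then, that $X$ and $X'$ are smooth and K-equivalent over a base $B$. A $B$-linear Fourier--Mukai equivalence would descend to the singularity categories
\[
\Dsg(X_b)=D^b(\operatorname{coh}X_b)/\Perf(X_b)
\]
of the fibers \cite{BP}. So the conjecture predicts that $X_b$ and $X'_b$ have essentially the same singularities, even when the birational map is undefined at every singular point. We do not prove the conjecture itself. We prove this prediction for simple singularities, with no assumption on the dimension, the exceptional locus, or the existence of a common contraction.

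\subsection{Simple fibers}

We call a fiber \emph{simple} if it has the expected dimension and finitely many singular points, each a hypersurface singularity of type $A$, $D$ or $E$. We write $\Dbar$ for the idempotent completion of $\Dsg$.

\begin{thm}[Theorem~\ref{thm:base}]\label{thm:intro1}
Let $X$ and $X'$ be smooth complex varieties, proper and K-equivalent over a smooth variety $B$. If $X_b$ is simple, then so is $X'_b$, and the two fibers have the same number of singular points of each type. In particular,
\[
\Dbar(X_b)\simeq\Dbar(X'_b).
\]
\end{thm}

Nothing is assumed about $X'_b$. That it is reduced, of the expected dimension, and has isolated singularities is part of the conclusion. The equivalence comes from the isomorphisms of singularities, and we do not claim that it is induced by a kernel on $X\times X'$.

The first half of the theorem also holds for flips and divisorial contractions.

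\begin{thm}[Theorem~\ref{thm:base}]\label{thm:intro2}
Let $X$ and $X'$ be smooth and proper over a smooth variety $B$, with $X\geq_K X'$. If $X_b$ is simple, then so is $X'_b$.
\end{thm}

\subsection{Arbitrary isolated singularities}

Beyond the simple case we need enough functions with which to perturb.

\begin{thm}[Theorem~\ref{thm:isolated}]\label{thm:intro3}
Let $X$ and $X'$ be smooth, projective over $\A^N$ and K-equivalent over $\A^N$. Let $f$ be a polynomial vanishing at $y\in\A^N$, whose critical points over $y$ are isolated on both $X$ and $X'$. Assume that a general small linear perturbation of $f$ splits those on $X$ into nondegenerate critical points with distinct images in $\A^N$. Then the hypersurfaces $\{f=0\}$ in $X$ and in $X'$ have the same singularities over $y$, up to analytic isomorphism.
\end{thm}

\subsection{Applications to degenerations}

Minimal models of a degeneration are not unique, so it is not clear that their singular fibers have a well-defined type. For simple fibers they do.

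\begin{cor}[Corollary~\ref{cor:minimal}]
Suppose that a smooth variety, projective over a smooth base $B$, has a simple fiber over $b$. Then all of its smooth relatively minimal models have simple fibers over $b$, and these fibers all have the same singularities.
\end{cor}

For example, in any dimension, if one smooth minimal model of a degeneration of Calabi--Yau manifolds has a central fiber with exactly $k$ nodes and no other singularities, then so does every other.

\subsubsection{Comparison with the literature}

Koll\'ar \cite{Kol} showed that flops of terminal threefolds preserve analytic singularities. His proof uses an involution special to dimension three. In higher dimensions such a statement is false for flops of singular varieties (Example~\ref{ex:weight}). Theorem~\ref{thm:intro1} shows that it survives for simple singularities when the flop extends to smooth total spaces. Zhang and Zhang \cite{ZZ} have shown that a K-inequality need not give a fully faithful functor, so Theorem~\ref{thm:intro2} cannot be deduced from an embedding of derived categories.

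Theorem~\ref{thm:intro1} is proved in two steps. First we show that the identity functor is a summand of the pull--push functor composed with its adjoint. The idea of splitting an adjunction by an invertible ``dimension'' comes from the theory of orbifold equivalence of Carqueville and Runkel \cite{CR}. This step shows that $X'_b$ is simple, but such a splitting cannot determine the types: $A_{11}$, $D_7$ and $E_6$ are orbifold equivalent \cite{CRR}. The second step recovers the types by counting arcs, using the change of variables formula of Kontsevich and Denef--Loeser \cite{DL}. Fichou \cite{Fic} used arc counts to distinguish individual simple singularities in real geometry. Here we have to separate the terms of a sum over several singular points, which the total spectrum cannot do (Remark~\ref{rem:spectrum}).

\subsection{Outline of the paper}

Section~\ref{sec:setup} fixes notation and recalls what we need about singularity categories. In Section~\ref{sec:split} we construct the splitting and show that simple fibers stay simple. In Section~\ref{sec:count} we determine the types, pass to an arbitrary base, treat arbitrary isolated singularities, and give examples.

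\section{Setup}\label{sec:setup}

\subsection{Notation}

We work over $\C$. Varieties are separated and irreducible. All pullbacks and pushforwards are derived, and $D^b(Z)$ is the bounded derived category of coherent sheaves on $Z$.

\subsection{K-inequalities}

\begin{defin}\label{def:K}
Let $X$ and $X'$ be smooth varieties over $B$. We write $X\geq_K X'$ if there are a smooth variety $W$ and proper birational $B$-morphisms
\[
X\xleftarrow{\ p\ }W\xrightarrow{\ q\ }X'
\]
such that $K_{W/X'}-K_{W/X}$ is effective. Here $K_{W/X}$ is the zero divisor of the Jacobian determinant of $p$. If $K_{W/X'}=K_{W/X}$, we say that $X$ and $X'$ are \emph{K-equivalent} over $B$.
\end{defin}

Both conditions persist when $W$ is replaced by a higher smooth model.

\begin{lem}\label{lem:U}
Assume $X\geq_KX'$ and put $U=W\setminus\Supp K_{W/X'}$. Then $p|_U$ and $q|_U$ are open immersions, $p^{-1}p(U)=U=q^{-1}q(U)$, and the complement of $U':=q(U)$ in $X'$ has codimension at least two.
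\end{lem}

\begin{proof}
Since $0\leq K_{W/X}\leq K_{W/X'}$, both maps are \'etale on $U$. They are birational with connected fibers, so Zariski's main theorem gives the first two claims. The last holds because a proper birational morphism to a smooth variety is an isomorphism in codimension one on the target.
\end{proof}

\subsection{Simple singularities}

A hypersurface singularity in $n\geq2$ variables is \emph{simple} if it is formally isomorphic to
\[
g(x_1,x_2)+x_3^2+\cdots+x_n^2=0
\]
with $g$ in the following table. We list the Coxeter number $h$ and the weights for which $g$ has degree one.
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\text{type}&g&h&(w_1,w_2)\\ \hline
A_{k-1}\ (k\geq2)&x_1^k+x_2^2&k&(1/k,\ 1/2)\\
D_{k+1}\ (k\geq3)&x_1^k+x_1x_2^2&2k&(1/k,\ (k-1)/2k)\\
E_6&x_1^3+x_2^4&12&(1/3,\ 1/4)\\
E_7&x_1^3+x_1x_2^3&18&(1/3,\ 2/9)\\
E_8&x_1^3+x_2^5&30&(1/3,\ 1/5)
\end{array}
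\end{equation}
The other weights are $1/2$, and in all cases
\begin{equation}\label{eq:alpha}
\sum_{i=1}^n w_i=\frac{n-1}2+\frac1h.
\end{equation}
Multiplying the equation by a unit $u$ has the same effect as the substitution $x_i\mapsto u^{w_i}x_i$. Hence \emph{every} local equation of a simple singularity has the above form in suitable formal coordinates. In one variable, we call $x^h=0$ simple.

\subsection{Singularity categories}\label{sec:sg}

Let $Z$ be an effective divisor in a smooth variety. Then $Z$ is Gorenstein, and every coherent sheaf on $Z$ is a quotient of a vector bundle. We use the following facts.

\begin{enumerate}
\item[(S1)] For a closed subset $S\subset Z$, the functor $D^b_S(Z)/\Perf_S(Z)\to\Dsg(Z)$ is fully faithful, where the subscript denotes support in $S$ \cite[Section 2]{Orl}. In particular, the skyscraper sheaves of distinct points are orthogonal in $\Dsg(Z)$. A skyscraper sheaf is nonzero there exactly when its point is singular.
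\item[(S2)] If $\Sing Z$ is finite, then $\Dbar(Z)$ is the direct sum of the stable categories of maximal Cohen--Macaulay modules over the rings $\widehat\cO_{Z,z}$, for $z\in\Sing Z$. Its morphism spaces are finite-dimensional \cite{Buc,KMV,Orl}.
\item[(S3)] A singular complete local hypersurface ring over $\C$ has finitely many indecomposable maximal Cohen--Macaulay modules if and only if it is simple \cite{Kno,BGS}.
\end{enumerate}

\section{Splitting the pull--push functor}\label{sec:split}

In this section $X\geq_KX'$ over $\A^1$, and the structure morphisms $f\colon X\to\A^1$ and $f'\colon X'\to\A^1$ are nonconstant. They need not be proper. We denote the scheme-theoretic fibers over the origin by $X_0$, $X'_0$ and $W_0$.

\subsection{The functor and its adjoints}

The three varieties are flat over $\A^1$, so the restrictions
\[
p_0\colon W_0\to X_0,\qquad q_0\colon W_0\to X'_0
\]
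are Tor-independent base changes of $p$ and $q$. They are therefore proper and of finite Tor-dimension, and their pullbacks and pushforwards preserve both $D^b$ and $\Perf$. Put
\[
\omega_p=\cO_W(K_{W/X})|_{W_0},\qquad\omega_q=\cO_W(K_{W/X'})|_{W_0}.
\]
Grothendieck duality and its compatibility with Tor-independent base change \cite[Chapter 4]{Lip} give
\[
p_0^!=p_0^*(-)\otimes\omega_p,\qquad q_0^!=q_0^*(-)\otimes\omega_q.
\]
Over $U$, the trace maps correspond to the tautological trivializations of $\omega_p$ and $\omega_q$.

Define
\[
\Phi=p_{0*}q_0^*\colon D^b(X'_0)\to D^b(X_0),\qquad
\Psi=q_{0*}p_0^!\colon D^b(X_0)\to D^b(X'_0).
\]
Then $\Psi$ is right adjoint to $\Phi$, while the left adjoint of $\Phi$ is
\[
\Psi'=q_{0*}\big(p_0^*(-)\otimes\omega_q\big).
\]
The effective divisor $K_{W/X'}-K_{W/X}$ defines a map $\omega_p\to\omega_q$, and hence a natural transformation $\Psi\to\Psi'$. Composing it with the unit and the counit, we get a natural transformation of exact functors
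\begin{equation}\label{eq:tau}
\tau\colon\operatorname{Id}\longrightarrow\Psi\Phi\longrightarrow\Psi'\Phi\longrightarrow\operatorname{Id}.
\end{equation}

\begin{prop}\label{prop:split}
The transformation $\tau$ is an isomorphism. Consequently, the induced functor $\Phi\colon\Dsg(X'_0)\to\Dsg(X_0)$ is faithful, and every object $F$ of $\Dsg(X'_0)$ is a direct summand of $\Psi\Phi F$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:U}, the open set $U$ is the full preimage of its image under both $p$ and $q$. Hence the functors and transformations in \eqref{eq:tau} commute with restriction to $U'$. After this restriction $p$ and $q$ become isomorphisms, and $\omega_p\to\omega_q$ matches the tautological trivializations. Thus $\tau_F$ restricts to the identity over $U'\cap X'_0$, for every $F$.

Let $F$ be a maximal Cohen--Macaulay sheaf on $X'_0$. Its associated points are generic points of $X'_0$. These have codimension one in $X'$, so they lie in $U'$. The sheaf endomorphism $\tau_F-\operatorname{id}_F$ vanishes at all of them, and is therefore zero.

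The objects on which $\tau$ is invertible form a triangulated subcategory of $D^b(X'_0)$. Every coherent sheaf has a finite resolution by maximal Cohen--Macaulay sheaves, obtained by truncating a resolution by vector bundles. So this subcategory is all of $D^b(X'_0)$.

All three functors preserve perfect complexes, so \eqref{eq:tau} descends to $\Dsg(X'_0)$. There the unit $\operatorname{Id}\to\Psi\Phi$ is a split monomorphism, which gives the last two claims.
\end{proof}

\subsection{Finite representation type}

\begin{thm}\label{thm:simple}
If $X_0$ is simple, then so is $X'_0$. If $X_0$ is smooth, then so is $X'_0$.
\end{thm}

\begin{proof}
Assume that $X_0$ is simple. By (S2) and (S3), the category $\Dbar(X_0)$ has finite-dimensional morphism spaces and finitely many indecomposable objects. Choose $G\in\Dsg(X_0)$ having each of them as a summand. Then every object of $\Dsg(X_0)$ is a summand of some $G^{\oplus m}$.

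By Proposition~\ref{prop:split}, the category $\Dbar(X'_0)$ has finite-dimensional morphism spaces, so it satisfies the Krull--Schmidt theorem. By the same proposition, each of its objects is a summand of some $(\Psi G)^{\oplus m}$. Hence each indecomposable object is a summand of $\Psi G$, and there are only finitely many.

The skyscraper sheaves of the singular points of $X'_0$ are nonzero and mutually orthogonal by (S1), so no two of them share an indecomposable summand. It follows that $\Sing X'_0$ is finite. Now (S2) applies to $X'_0$, and (S3) shows that each singular point is simple.

If $X_0$ is smooth, then $\Dsg(X_0)=0$. Hence $\Dsg(X'_0)=0$, and $X'_0$ is smooth by (S1).
\end{proof}

\section{Identifying the singularities}\label{sec:count}

We first count the singular points of each type over a one-dimensional base. The general case is reduced to this one in Section~\ref{sec:base}.

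\subsection{Counting arcs}

Let $X$ be smooth of dimension $n$, and let $f\colon X\to\A^1$ be nonconstant. We write $E(Z)\in\mathbb Z[u,v]$ for the Hodge--Deligne polynomial of a constructible set $Z$, and put $\LL=uv$. The value of $E(Z)$ at $u=v=1$ is the Euler characteristic $\chi(Z)$.

Fix $m\geq1$. For an $m$-jet $\gamma\colon\operatorname{Spec}\C[t]/(t^{m+1})\to X$, let $f_m(\gamma)$ be the coefficient of $t^m$ in $f(\gamma)$. Let $J_m^c$ be the set of $m$-jets based at a point of $X_0$ with $f_m(\gamma)=c$. Define
\[
\varepsilon_m(X)=\LL^{-nm}\big(E(J_m^0)-E(J_m^1)\big).
\]
For $x\in X_0$, define $\varepsilon_m(x)$ by the same formula, using only the jets based at $x$. It depends only on $\widehat\cO_{X,x}$ and $f$.

\begin{lem}\label{lem:invariant}
If $X$ and $X'$ are K-equivalent over $\A^1$, then $\varepsilon_m(X)=\varepsilon_m(X')$. If $\Sing X_0$ is finite, then
\[
\varepsilon_m(X)=\sum_{x\in\Sing X_0}\varepsilon_m(x).
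\]
\end{lem}

\begin{proof}
Let $C^c$ be the set of arcs $\gamma$ on $W$ such that $fp(\gamma)$ has constant term $0$ and $t^m$-coefficient $c$. The change of variables formula \cite[Lemma 3.3]{DL} gives
\[
\LL^{-nm}E(J_m^c)=\int_{C^c}\LL^{-\ord K_{W/X}}\,d\mu,
\]
where $\mu$ is the Hodge realization of the motivic measure, normalized to have total mass $E(W)$. Since $fp=f'q$ and $K_{W/X}=K_{W/X'}$, the right side is the same for $X'$.

Over the locus where $df\neq0$, the $m$-jets form an affine bundle over the $(m-1)$-jets, and $f_m$ is a nonconstant affine function on each fiber. Both level sets are then affine bundles of rank $n-1$ over the same base, so their contributions cancel.
\end{proof}

The local terms are computed by a form of stationary phase.

\begin{lem}\label{lem:local}
Suppose that, in formal coordinates at $x$, the function $f$ is weighted homogeneous of degree one, with weights $0<w_i<1$ and an isolated critical point. Let $V_m\subset\C^n$ be the coordinate subspace indexed by the $i$ with $mw_i\in\mathbb Z$. Then
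\[
\varepsilon_m(x)=\LL^{-\sum_i\lfloor mw_i\rfloor}\Big(E\big(V_m\cap f^{-1}(0)\big)-E\big(V_m\cap f^{-1}(1)\big)\Big).
\]
\end{lem}

\begin{proof}
Represent a jet by polynomials $\gamma_i=\sum_{j=1}^m x_{ij}t^j$, and put
\[
r=\min_i\ \ord(\gamma_i)/w_i .
\]

First consider the jets with $r<m$. Let $a_i$ be the coefficient of $t^{rw_i}$ in $\gamma_i$, taken to be zero if $rw_i\notin\mathbb Z$. Then $a\neq0$. The origin is the only critical point of $f$, so there is a least index $i$ with $\partial_if(a)\neq0$. Partition these jets into finitely many locally closed sets according to the pair $(r,i)$, and fix one such set $S$. On $S$ we have
\[
\partial_if(\gamma)=\partial_if(a)\,t^{r(1-w_i)}+\text{higher order terms},
\]
so $r(1-w_i)$ is an integer. Put $j=m-r(1-w_i)$. Then $j\leq m$ and $j-rw_i=m-r>0$. Changing $x_{ij}$ therefore changes neither $r$ nor $a$, and $S\cong S'\times\A^1$ with $x_{ij}$ as the last coordinate.

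Add $zt^j$ to $\gamma_i$ and expand $f$ in powers of $z$. The coefficient of $z^l$ is $t^{lj}\partial_i^lf(\gamma)/l!$. Its order in $t$ is at least
\[
lj+r(1-lw_i)=r+l(m-r),
\]
which exceeds $m$ when $l\geq2$. Hence $f_m$ changes by exactly $z\,\partial_if(a)$. Every level set of $f_m$ in $S$ thus projects isomorphically to $S'$, and $S$ contributes nothing to $\varepsilon_m(x)$.

The jets with $r\geq m$ are those with $x_{ij}=0$ for all $j<mw_i$. For such a jet, $f_m$ is the value of $f$ at the point of $V_m$ with coordinates $x_{i,mw_i}$. The remaining $\sum_i(m-\lfloor mw_i\rfloor)$ coordinates are free. Multiplying by $\LL^{-nm}$ gives the formula.
\end{proof}

\begin{thm}\label{thm:curve}
Let $X$ and $X'$ be smooth and K-equivalent over $\A^1$, with nonconstant structure morphisms. If $X_0$ is simple, then so is $X'_0$, and the two have the same number of singular points of each type.
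\end{thm}

\begin{proof}
If $n=1$, then $X\cong X'$ over $\A^1$, so assume $n\geq2$. The fiber $X'_0$ is simple by Theorem~\ref{thm:simple}, so Lemma~\ref{lem:local} applies at every singular point of both fibers.

We first separate the Coxeter numbers. For each $h$, let $\delta_{m,h}$ be the sum of $\varepsilon_m(x)$ over the singular points of $X_0$ with Coxeter number $h$, minus the same sum for $X'_0$. By Lemma~\ref{lem:invariant}, $\sum_h\delta_{m,h}=0$ for all $m\geq1$. Let $M$ be a common denominator of all the weights that occur. Then $V_{m+M}=V_m$ at every singular point, so Lemma~\ref{lem:local} and \eqref{eq:alpha} give
\[
\delta_{m+M,h}=c_h\,\delta_{m,h},\qquad c_h=\LL^{-M\left(\frac{n-1}{2}+\frac1h\right)}.
\]
Therefore $\sum_h c_h^k\,\delta_{m,h}=0$ for all $k\geq0$. The $c_h$ are distinct elements of the field $\mathbb Q(u,v)$. By the Vandermonde determinant,
\begin{equation}\label{eq:delta}
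\delta_{m,h}=0\qquad\text{for all }m\text{ and }h.
\end{equation}

Now fix $h$. There is at most one type with Coxeter number $h$ in each of the series $A$, $D$ and $E$. Let $a$, $d$ and $e$ be the numbers of points of these types on $X_0$ minus the numbers on $X'_0$, taken to be zero if the type does not exist. We evaluate \eqref{eq:delta} at $u=v=1$. The weighted cone $V_m\cap f^{-1}(0)$ has Euler characteristic one, so
\[
\varepsilon_m(x)\big|_{u=v=1}=1-\chi\big(V_m\cap f^{-1}(1)\big).
\]

For $m=1$ we have $V_1=0$ for every type. This gives
\[
a+d+e=0,
\]
which finishes the proof if $h=2$.

Let $h\geq3$ and take $m=2$. By \eqref{eq:table}, the restriction of $f$ to $V_2$ is a nondegenerate quadratic form, of rank $n-1$ in type $A$ and of rank $n-2$ in types $D$ and $E$. A form of rank $s$ contributes $(-1)^s$. Hence
\[
-a+d+e=0.
\]
So $a=0$ and $d+e=0$. This finishes the proof unless $h\in\{12,18,30\}$.

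In these three cases take $m=3$. The types $D_7$, $D_{10}$ and $D_{16}$ have $(w_1,w_2)$ equal to $(1/6,5/12)$, $(1/9,4/9)$ and $(1/15,7/15)$. So $V_3=0$ in types $A$ and $D$. In type $E$, the space $V_3$ is a line on which $f=x_1^3$, and the contribution is $1-3=-2$. Hence
\[
a+d-2e=0,
\]
and $d=e=0$.
\end{proof}

\begin{rem}\label{rem:spectrum}
It is not enough to compare the vanishing cohomology of the two fibers, even with its monodromy and Hodge filtration. The collections
\[
\{D_{k+1},\,A_{k-1}\}\qquad\text{and}\qquad\{A_{2k-1},\,A_1\}
\]
have the same number of points, the same total Milnor number and the same total spectrum. They are distinguished by the rates at which the terms $\varepsilon_m(x)$ decay with $m$.
\end{rem}

\subsection{Families over any base}\label{sec:base}

\begin{thm}\label{thm:base}
Let $X$ and $X'$ be smooth varieties, proper over a smooth variety $B$, with $X\geq_KX'$. If $X_b$ is simple, then so is $X'_b$. If $X$ and $X'$ are K-equivalent over $B$, then the two fibers have the same number of singular points of each type, and $\Dbar(X_b)\simeq\Dbar(X'_b)$.
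\end{thm}

\begin{proof}
The varieties $X$ and $X'$ have the same image in $B$, so we may assume that the fibers are nonempty. We use induction on $\dim B$, the case of a point being trivial. If $\dim B=1$, shrink $B$ and choose a local coordinate vanishing only at $b$. The claims then follow from Theorems~\ref{thm:simple} and~\ref{thm:curve} and from (S2).

Let $\dim B\geq2$, and denote the structure morphisms by $f$ and $f'$. The differential of $f$ is surjective at the smooth points of $X_b$. At each of the finitely many singular points it has corank one, because the singularity is a hypersurface singularity. So we can choose a local coordinate $g$ at $b$ such that $g\circ f$ is smooth along $X_b$. Since $f$ is proper, we may shrink $B$ so that $g\circ f$ is smooth everywhere and $B_1=\{g=0\}$ is smooth and connected. Then $X_1=f^{-1}(B_1)$ is smooth. By Theorem~\ref{thm:simple}, applied to $g\circ f$, so is $X'_1=f'^{-1}(B_1)$.

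Put $D=p^*X_1=q^*X'_1$. The maps $p$ and $q$ are proper with connected fibers, so the connected components of $X_1$, $D$ and $X'_1$ correspond bijectively. Let $Z\subset X_1$ and $Z'\subset X'_1$ be corresponding components. The generic point of $Z'$ lies in $U'$ by Lemma~\ref{lem:U}, so the strict transform $\widetilde Z\subset W$ of $Z'$ maps birationally onto $Z$. After blowing up $W$, we may assume that $\widetilde Z$ is smooth. By adjunction,
\[
K_{\widetilde Z/Z}=(K_{W/X}+\widetilde Z-D)|_{\widetilde Z},\qquad
K_{\widetilde Z/Z'}=(K_{W/X'}+\widetilde Z-D)|_{\widetilde Z}.
\]
The divisor $K_{W/X'}-K_{W/X}$ does not contain $\widetilde Z$, so its restriction is effective. Hence $Z\geq_KZ'$ over $B_1$, and this is a K-equivalence if the original one is.

The fiber $X_b$ is the disjoint union of the fibers $Z_b$, and likewise for $X'_b$. The theorem follows by induction.
\end{proof}

\begin{cor}\label{cor:minimal}
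Let $X$ be smooth and projective over a smooth variety $B$, with $X_b$ simple. Let $X'$ and $X''$ be smooth, projective over $B$ and birational to $X$ over $B$, with canonical classes nef over $B$. Then $X'_b$ and $X''_b$ are simple and have the same number of singular points of each type.
\end{cor}

\begin{proof}
On a common resolution of $X$ and $X'$, the divisor $N=K_{W/X'}-K_{W/X}$ has $p_*N\geq0$, and $-N$ is $p$-nef. The negativity lemma \cite[Lemma 3.39]{KM} gives $N\geq0$, that is, $X\geq_KX'$. The same argument gives $X'\geq_KX''$ and $X''\geq_KX'$ on one common resolution. Now apply Theorem~\ref{thm:base}.
\end{proof}

\subsection{Arbitrary isolated singularities}

For singularities with moduli, we replace the arc count by a finer invariant. Let $A=\A^N$, and let $\pi\colon X\to A$ be projective, with $X$ smooth of dimension $n$. We write
\[
M_X=\mathcal H^0\big(\pi_*\mathbb Q^H_X[n]\big)
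\]
for the middle direct image of the constant Hodge module. The associated graded of its underlying filtered right $\mathcal D$-module is a coherent sheaf $\gr M_X$ on $T^*A=A\times A^*$.

\begin{lem}\label{lem:hodge}
If $X$ and $X'$ are projective and K-equivalent over $A$, then $M_X\cong M_{X'}$.
\end{lem}

\begin{proof}
The change of variables formula, applied over $A$, shows that $X$ and $X'$ have the same class in the dimensionally completed Grothendieck ring of varieties over $A$. Compactly supported direct image maps this ring to the completion of the Grothendieck group of mixed Hodge modules on $A$ with respect to weights tending to $-\infty$. That Grothendieck group is free on the simple objects, so it embeds in its completion. Hence $\pi_*\mathbb Q_X^H$ and $\pi'_*\mathbb Q^H_{X'}$ have the same class.

By \cite{Sai1,Sai2}, the module $\mathcal H^i(\pi_*\mathbb Q^H_X[n])$ is semisimple and pure of weight $n+i$. So $M_X$ is determined by the weight $n$ part of this class.
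\end{proof}

\begin{thm}\label{thm:isolated}
Let $X$ and $X'$ be smooth, projective over $A$ and K-equivalent over $A$. Let $f$ be a polynomial on $A$ with $f(y)=0$. Assume the following.
\begin{enumerate}
\item The critical points of $f\circ\pi$ and of $f\circ\pi'$ that lie over $y$ are isolated critical points.
\item For general small $\xi\in A^*$, the critical points of $(f+\xi)\circ\pi$ near $\pi^{-1}(y)$ are nondegenerate and have distinct images in $A$.
\end{enumerate}
Then there is a bijection between the singular points over $y$ of $\{f\circ\pi=0\}$ and those of $\{f\circ\pi'=0\}$, under which the hypersurface germs are analytically isomorphic.
\end{thm}

\begin{proof}
Let $\Sigma\subset X\times A^*$ be the zero scheme of the section $(x,\xi)\mapsto d\big((f+\xi)\circ\pi\big)_x$ of $\Omega_X$. Map $X\times A^*$ to $T^*A$ by
\[
\rho(x,\xi)=\big(\pi(x),\ df_{\pi(x)}+\xi\big).
\]
By Laumon's formula for filtered direct images \cite{Lau} and Saito's strictness theorem \cite{Sai1}, $\gr M_X$ is the zeroth direct image under $\rho$ of the Koszul complex of this section, twisted by $\omega_X$. (The usual statement has $f=0$. Ours differs from it by a fiberwise translation of $X\times A^*$.)

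Let $S$ be the completed local ring of $T^*A$ at $(y,df_y)$. We regard $f$, and the difference $\xi$ between a covector and $df$, as functions on $T^*A$. The points of $\Sigma$ over $(y,df_y)$ are the pairs $(x,0)$ with $x$ a critical point over $y$. By (1) there are finitely many. Near them $\Sigma$ is quasi-finite over $A^*$ and cut out by $n$ equations, so the Koszul complex resolves $\cO_\Sigma$. Therefore
\[
R=\prod_x\widehat\cO_{\Sigma,(x,0)}
\]
is finite and free over $\C[[\xi]]$, and as an $S$-module it is isomorphic to the completion of $\gr M_X$. The same holds for the algebra $R'$ defined by $X'$. By Lemma~\ref{lem:hodge}, $R\cong R'$ as $S$-modules.

We now recover the multiplication. Let $K$ be the fraction field of $\C[[\xi]]$. By (2), the general fiber of the germ of $\Sigma$ over $A^*$ is embedded in $A$ by $\pi$. So the map
\[
S\otimes_{\C[[\xi]]}K\longrightarrow R\otimes_{\C[[\xi]]}K
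\]
is surjective. As $R$ is torsion-free over $\C[[\xi]]$, every $S$-linear endomorphism of $R$ is $R$-linear. Hence $\End_S(R)=R$, and $\End_S(R')\cong R$ as $S$-algebras. In particular $\End_S(R')$ is commutative. Its subalgebra $R'$ is its own centralizer, so $\End_S(R')=R'$. We conclude that $R\cong R'$ as $S$-algebras.

The quotient $R/(\xi,f)$ is the product of the Tjurina algebras of the singular points of $\{f\circ\pi=0\}$ over $y$, and likewise for $R'$. An isomorphism of Artinian algebras matches their local factors. By the Mather--Yau theorem \cite{MY}, two isolated hypersurface singularities of the same dimension with isomorphic Tjurina algebras are isomorphic.
\end{proof}

\begin{rem}
Suppose that $\pi$ is a resolution of its image. Then (2) holds whenever the perturbed critical points avoid the exceptional locus, since they are then nondegenerate by Sard's theorem.
\end{rem}

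\subsection{Applications to flops}

The first example shows that the singular points in Theorem~\ref{thm:curve} need not be related by the birational map, and that the theorem is not a special case of Theorem~\ref{thm:isolated}.

\begin{exa}
Consider the Mukai flop between $X=T^*\mathbb P^r$ and $X'=T^*(\mathbb P^r)^\vee$, for $r\geq2$. Both resolve the variety of square-zero matrices $N$ of size $r+1$ and rank at most one. Let $f=\operatorname{tr}(HN)$, where $H$ has distinct eigenvalues. The fiber $X_0$ has $r+1$ nodes, at the eigenlines of $H$. The fiber $X'_0$ has $r+1$ nodes, at the invariant hyperplanes. All of these lie in the flopping loci and over the same matrix $N=0$. This remains true after a small linear perturbation, so hypothesis (2) of Theorem~\ref{thm:isolated} fails.
\end{exa}

The second shows that the smooth total spaces cannot be dispensed with.

\begin{exa}\label{ex:weight}
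Let $\mathbb G_m$ act on
\[
Y=\{x_1z_1+x_2z_2+x_3z_3=0\}\subset\A^3_x\times\A^2_y\times\A^3_z,
\]
with weights $1$, $-1$ and $0$ on the $x_i$, $y_j$ and $z_i$. The loci $\{x=0\}$ and $\{y=0\}$ have codimension two in $Y$, and the canonical module of $Y$ has a generator of weight $3-2-1=0$. So the quotients
\[
Y_+=\{x\neq0\}/\mathbb G_m,\qquad Y_-=\{y\neq0\}/\mathbb G_m
\]
are sixfolds related by a flop. The first is smooth, while the second is singular along the line $\{x=z=0\}\cong\mathbb P^1$. By Theorem~\ref{thm:simple}, they are not corresponding fibers of any K-equivalence of smooth varieties over $\A^1$. The equation of $Y$ has weight one, so this flop also falls outside the weight zero hypothesis of \cite{CF}.
\end{exa}

\end{document}
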